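\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{ALL-ORDER RESULTS FOR EXCLUSIVE DIJETS\\ AND THEIR HEAVY FLAVOR CONTENT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Searches for exclusive dijets count events with a large dijet mass fraction $R_{jj}$ and look for a deficit of $b$ jets among them. Radiation from the fusing gluons affects both steps. Its color, helicity and flavor evolution is solved here analytically, within the Durham model, at logarithmic accuracy and with exact SU(3) color. A closed formula is found for the dijet color factor after any number of emissions. The $J_z=0$ selection rule is extended to $R_{jj}<1$ as a sharp inequality with no free parameters: for $R_{jj}>0.8$, no gluon cascade can raise the massless $q\bar q$ to $gg$ ratio above $6.0\times10^{-4}$ per flavor. Dijets with a single $b$ jet are much less suppressed, and their rate is resummed.
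\end{abstract}

\section{Exclusive Diffraction and QCD Radiation}

In central exclusive production both beam hadrons survive, and the energy they lose goes into a colorless system of mass $M$. In the Durham model~\cite{kmr,cf} the system is made by two gluons in a color singlet with $J_z=0$, while a softer gluon screens the color exchange. Dijets and Higgs bosons share the same gluon luminosity, so the first process is a benchmark for the second.

The early Run~II results reported by Gallinaro~\cite{gall} used the mass fraction $R_{jj}=M_{jj}/M$ in two ways. Upper limits were obtained by treating every event with $R_{jj}>0.8$ as exclusive. In addition, the fraction of $b$-tagged jets was expected to drop as $R_{jj}\to1$, because the Born process $gg\to q\bar q$ vanishes for $J_z=0$ and massless quarks. The shape of the drop was only sketched. CDF later observed exclusive dijets, with $b$ jets serving to check the background shape~\cite{cdf}, and D\O\ found evidence at higher mass~\cite{d0}.

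The exclusive mechanism itself populates $R_{jj}<1$, since the fusing gluons can radiate. One emission is known exactly at tree level~\cite{kmr06,krs,hl}, and a soft gluon lifts the selection rule only at the fourth power of its energy~\cite{bkso,krs}. The closest studies of multiple emission are the following two. Khoze, Martin and Ryskin~\cite{kmr06} decomposed the radiation into $t$-channel color multiplets and exponentiated it with process-independent weights. L\"onnblad and \v{Z}leb\v{c}\'{\i}k~\cite{lz} followed color and spin through a Monte Carlo shower and found sizeable effects for dijets. The decomposition of the former and the physical picture of the latter are both used below. To my knowledge, three results are new.

(i) The multiplet weights are calculated for the dijet subprocesses. They depend on the process and on the scattering angle, and they differ from those of Ref.~\cite{kmr06} already at double-logarithmic level. They give the all-multiplicity color factor~(\ref{eq:Kn}) and the factor~(\ref{eq:F}) by which a counting limit overstates the radiationless cross section.

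(ii) The violation of the selection rule obeys the bound~(\ref{eq:bound}) for any number of gluon emissions. The bound does not involve $\alpha_s$, the parton densities or the gap survival probability.

(iii) The fraction of dijets with one $b$ jet is resummed in Eq.~(\ref{eq:single}).

These results are theoretical. They improve the interpretation of the two observables of Ref.~\cite{gall} and do not replace the measurements~\cite{cdf,d0}.

\section{Exclusive Dijet Production with Radiation}

Three assumptions are made throughout.

(a) At a scale $\mu_0$, of the order of the transverse momentum of the screening gluon, the active partons are two gluons of total mass $M$. They form a color singlet with helicity state $0^+$, where $|0^\pm\rangle=(|{++}\rangle\pm|{--}\rangle)/\sqrt2$. Softer physics, including gap survival, is contained in a luminosity ${\cal L}$. Above $\mu_0$ the screening gluon is a spectator~\cite{cf,screen}.

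(b) Emissions are ordered in transverse momentum $k$ between $\mu_0$ and $M$. Double and single logarithms of $M/\mu_0$ are summed with one-loop kernels, as in the Durham Sudakov factor. The jet radius, the scattering angle and the resolution in $R_{jj}$ are held fixed, and there is no further veto on soft gluons.

(c) The hard $2\to2$ scattering is taken at tree level, and a jet is assigned the flavor of its hard parton.

If the scattering partons keep momentum fractions $x_1$ and $x_2$, then $\tau\equiv R_{jj}^2=x_1x_2$. The scattering angle in the dijet frame enters through $c=\cos\theta$, and all azimuths are integrated over. The evolution variable is defined by
\begin{equation}
dA=\frac{\alpha_s(k^2)}{2\pi}\frac{dk^2}{k^2},\qquad
A=\int_{k=\mu_0}^{k=M}dA,\qquad S=\int_{k=\mu_0}^{k=M}dA\,\ln\frac Mk .
\end{equation}

\paragraph{Evolution of one parton.}
A splitting $j\to i$ conserves or flips helicity with the kernels~\cite{ap}
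\begin{equation}\label{eq:P}
\begin{aligned}
P^+_{gg}&=\frac{3(1+z^4)}{z(1-z)}, & P^+_{qg}&=\frac{z^2}{2}, & P^+_{gq}&=\frac4{3z}, & P^+_{qq}&=\frac43\,\frac{1+z^2}{1-z},\\
P^-_{gg}&=\frac{3(1-z)^3}{z}, & P^-_{qg}&=\frac{(1-z)^2}{2}, & P^-_{gq}&=\frac{4(1-z)^2}{3z}, & P^-_{qq}&=0 .
\end{aligned}
\end{equation}
Each splitting amplitude is a color tensor times a helicity amplitude, so color evolves separately. Let $T^e$ be the quark generators, $(F^e)_{ab}=-if^{eab}$ and $(D^e)_{ab}=d^{eab}$. After the color of the emitted parton is summed, a color matrix $E$ is mapped with its trace preserved:
\begin{equation}\label{eq:maps}
\begin{aligned}
g\to g&:\ \tfrac13F^eEF^e, &\qquad g\to q&:\ \Phi_q(E)=2E_{ab}T^aT^b,\\
q\to q&:\ \tfrac34T^eET^e, & q\to g&:\ E'_{ab}=\tfrac34\Tr(T^aET^b).
\end{aligned}
\end{equation}
For antiquarks $T^e$ is replaced by minus its transpose. The map $\Phi_g$ is defined as the identity.

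Gluon color matrices decompose into multiplets $\nu=1,8_S,8_A,10,27$ with Casimirs $C_\nu$, where $10$ stands for $10\oplus\overline{10}$. Since $[F^e,[F^e,E]]=C_\nu E$, the map $g\to g$ multiplies $E$ by $\lambda^\nu_{gg}=1-C_\nu/6$. Likewise $\lambda^\nu_{qq}=1-3C_\nu/8$. Only the singlet and the octets couple to quarks, with
\begin{equation}
\Phi_q(D^e)=\tfrac53T^e,\qquad \Phi_q(F^e)=3T^e,\qquad
T^e\ \xrightarrow{\ q\to g\ }\ \tfrac3{16}(D^e+F^e).
\end{equation}
In the round trip $g\to q\to g$, the terms mixing $D$ and $F$ cancel between quark and antiquark. The multiplets therefore evolve independently, with the multipliers of Table~\ref{tab:w}.

A gluon with color matrix $E$ in multiplet $\nu$ thus becomes a parton $i$ with matrix $G_i^\nu(x)\Phi_i(E)$. Real emission requires $1-z>k/(xM)$. Up to powers of $k/M$, this turns the pole of $P_{ii}$ into a plus distribution and adds $2C_i\ln(xM/k)\,\delta(1-z)$, where $C_g=3$ and $C_q=4/3$. The virtual term is $\gamma_i-2C_i\ln(xM/k)$, with $\gamma_g=11/2-n_f/3$ and $\gamma_q=2$. Because $2C_i(\lambda^\nu_{ii}-1)=-C_\nu$, the sum is
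\begin{equation}\label{eq:evol}
\frac{\partial G^\nu_i}{\partial A}=\sum_j\lambda^\nu_{ij}\,P_{ij}\otimes G^\nu_j
+\Big[\gamma_i-C_\nu\ln\frac{xM}{k}\Big]G^\nu_i ,
\qquad G_i^\nu\big|_{k=\mu_0}=\delta_{ig}\,\delta(1-x),
\end{equation}
with $P=P^++P^-$. The helicity density $\Delta G^\nu_i$ obeys the same equation with $P^+-P^-$. Equations of this form are known for color correlations in double parton scattering~\cite{dps}.

For the moments $\widetilde G(N)=\int_0^1dx\,x^NG(x)$, the factor $\ln x$ becomes $\partial/\partial N$. Integration along the characteristics $dN/dA=C_\nu$ gives, for $N>C_\nu A$,
\begin{equation}\label{eq:sol}
\widetilde G_i^\nu(N)=e^{-C_\nu S}\Big[{\cal P}\exp\int_0^AdA'\,\gamma^\nu\big(N-C_\nu(A-A')\big)\Big]_{ig},
\qquad \gamma^\nu_{ij}(N)=\lambda^\nu_{ij}\widetilde P_{ij}(N)+\gamma_i\delta_{ij},
\end{equation}
where ${\cal P}$ orders larger $A'$ to the left. The probability that a gluon does not radiate is the usual Sudakov factor, $T_g=\exp(\int\gamma_g\,dA-6S)$.

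\paragraph{Evolution of the pair.}
The initial color state is the singlet projector $\Pi_1=\frac18\sum_E E\otimes E^*$, where $E$ runs over an orthonormal basis of $8\times8$ matrices. It evolves into
\begin{equation}\label{eq:rho}
\rho^{ij}=\sum_\nu G_i^\nu(x_1)\,G^\nu_j(x_2)\,\Omega^{ij}_\nu,\qquad
\Omega_\nu^{ij}=\frac18\sum_{E\in\nu}\Phi_i(E)\otimes\Phi_j(E^*).
\end{equation}

It remains to show that soft gluons connecting the incoming partons to the jets add nothing. In ordered soft-gluon evolution~\cite{soft}, unobserved real and virtual gluons in a slice $dA$ change $\rho$ by
\begin{equation}\label{eq:soft}
d\rho=dA\sum_{l<l'}\int dy\,\frac{d\phi}{2\pi}\,W_{ll'}\,[{\bf T}^e_l,[{\bf T}^e_{l'},\rho]] ,
\end{equation}
plus a Coulomb term proportional to $i[{\bf T}_1\!\cdot{\bf T}_2,\rho]$. The sum covers all incoming and outgoing partons, ${\bf T}_l$ are their color charges, and $W_{ll'}$ is the eikonal antenna, with $W_{12}=1$. The four terms of the double commutator are the two real and the two virtual graphs.

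Initially $\rho$ is the identity on outgoing colors and commutes with ${\bf T}_1+{\bf T}_2$. The first property removes every term that contains an outgoing parton. The second removes the Coulomb term and turns the remaining term into $-[{\bf T}_1^e,[{\bf T}_1^e,\rho]]$. Both properties are preserved by this operation and by the maps~(\ref{eq:maps}), so the argument repeats at every scale. On $\Omega_\nu$ the remaining term equals $-C_\nu$ times the rapidity range $\ln(x_1M/k)+\ln(x_2M/k)$, which is already contained in Eq.~(\ref{eq:evol}). A cancellation of this kind is familiar from inclusive electroweak logarithms~\cite{ccc}.

For massless partons the states $++$ and $--$ lead to different final states and do not interfere. The cross section is therefore
\begin{equation}\label{eq:master}
\frac{d\sigma}{dx_1dx_2\,dc}={\cal L}\,\frac{d\hat\sigma_0(\tau M^2)}{dc}
\sum_{i,j,\nu,\pm}\frac12\big(G^\nu_iG^\nu_j\pm\Delta G^\nu_i\Delta G^\nu_j\big)\,
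\Tr\big(\Omega^{ij}_\nu H^{ij}_\pm\big).
\end{equation}
Here $\hat\sigma_0$ is the Born cross section for $gg\to gg$ in the state~(a). The matrices $H_\pm$ are ${\cal M}^\dagger{\cal M}$ for equal and opposite helicities, in units of that Born process. The term without radiation is $\sigma_{\rm excl}={\cal L}\,T_g^2\,\hat\sigma_0(M^2)$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccccc}
\hline
$\nu$ & $1$ & $8_S$ & $8_A$ & $10$ & $27$\\ \hline
$C_\nu$ & 0 & 3 & 3 & 6 & 8\\
$\lambda_{gg}$ & 1 & $1/2$ & $1/2$ & 0 & $-1/3$\\
$\lambda_{qg}$ & 1 & 1 & 1 & -- & --\\
$\lambda_{gq}$ & 1 & $5/16$ & $9/16$ & -- & --\\
$\lambda_{qq}$ & 1 & $-1/8$ & $-1/8$ & -- & --\\ \hline
$gg\to gg$ & $\frac{3+c^2}{32}$ & $\frac{1+c^2}{8}$ & $\frac{1+c^2}{8}$ & 0 & $\frac{21-9c^2}{32}$\\
$gg\to q\bar q$ & $\frac{7+9c^2}{128}$ & $\frac{1+9c^2}{32}$ & $\frac{9(1+c^2)}{32}$ & 0 & $\frac{81(1-c^2)}{128}$\\
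$qg\to qg$ & $1+\frac\chi9$ & $\frac{5\chi}{18}$ & $\frac\chi2$ & -- & --\\
$gg\to$ colorless & $\frac1{64}$ & $\frac18$ & $\frac18$ & $\frac5{16}$ & $\frac{27}{64}$\\ \hline
\end{tabular}
\caption{\label{tab:w}{\em Top:} Color multipliers. {\em Bottom:} Weights $w_\nu=\Tr(\Omega_\nu h)$ for $h=h_g$, $h_q$, $h_{qg}$ and $\Pi_1$, with massless quarks and $\chi=(1+2c)(2+c)$.}
\end{table}

\paragraph{Gluon dijets.}
Up to a phase, the equal-helicity amplitude for $g_ag_b\to g_{a'}g_{b'}$ is~\cite{mp}
\begin{equation}
{\cal M}=2g^2s\Big(\frac{f^{aa'e}f^{bb'e}}{t}+\frac{f^{ab'e}f^{ba'e}}{u}\Big).
\end{equation}
Let $\Pi_r$ project the incoming pair on the $s$-channel multiplets $r=(1,8_S,8_A,10,27)$, and let $Y$ exchange the two colors. The standard SU(3) eigenvalues on these multiplets are
\begin{equation}\label{eq:eig}
\begin{gathered}
X\equiv-F^e\otimes F^e=\big(3,\tfrac32,\tfrac32,0,-1\big),\qquad Y=(1,1,-1,-1,1),\\
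D^e\otimes D^e=\big(\tfrac53,-\tfrac12,\tfrac56,-\tfrac23,\tfrac13\big).
\end{gathered}
\end{equation}
The amplitude is $2g^2sX(1/t+Y/u)$, with $t,u=-s(1\mp c)/2$. Its square on the singlet, including $1/2$ for identical gluons, is $288g^4/(1-c^2)^2$. In this unit
\begin{equation}\label{eq:hg}
H_+=h_g\equiv\Pi_1+\tfrac14\Pi_{8_S}+\tfrac14c^2\,\Pi_{8_A}+\tfrac19\Pi_{27},\qquad
H_-=v\,h_g,
\end{equation}
where $v=(t^4+u^4)/s^4=(1+6c^2+c^4)/8$.

Equation~(\ref{eq:rho}) gives $\Omega_1=1/64$, $\Omega_{8_S}=\frac3{40}D^e\otimes D^e$ and $\Omega_{8_A}=X/24$. The antisymmetric matrices $E$ make up $8_A\oplus10$, so completeness gives
\begin{equation}
\sum_\nu\Omega_\nu=\Pi_1,\qquad \Omega_{8_A}+\Omega_{10}=\tfrac12\big(\Pi_1-\tfrac18Y\big).
\end{equation}
Every $\Omega_\nu$ is now known on every $\Pi_r$, and the traces with $h_g$ are those in Table~\ref{tab:w}.

Each gluon emission, from either side, multiplies $\Omega_\nu$ by $\lambda^\nu_{gg}$. A cascade of $n$ gluon emissions therefore carries the color factor
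\begin{equation}\label{eq:Kn}
\boxed{\ K_n=\frac{3+c^2}{32}+\frac{1+c^2}{4}\Big(\frac12\Big)^n+\frac{21-9c^2}{32}\Big(-\frac13\Big)^n\ }
\end{equation}
relative to independent emission. The first values are $K_0=1$, $K_1=c^2/4$ and $K_2=(11+3c^2)/48$. The limit $K_\infty=(3+c^2)/32$ is the color average.

Reference~\cite{kmr06} uses $1/4$ for the hardest emission (its Eq.~(6)), and the last row of Table~\ref{tab:w} for softer ones (its Eq.~(14)). The first agrees with $K_1$ only for forward scattering, and the second applies to a colorless final state. The zero of $K_1$ at $90^\circ$ can be checked in two independent ways. One emission leaves two gluons of equal helicity in an antisymmetric octet, so Bose symmetry makes the amplitude odd in $c$. Also, the exact color-singlet $gg\to ggg$ amplitude has a planar zero at~\cite{hl}
\[
\sinh^2\frac{y_3-y_4}{2}=\cosh^2\frac{y_4-y_5}{2}+\cosh^2\frac{y_3-y_5}{2},
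\]
where $y_i$ are the final rapidities. For $y_3\to\infty$ this reduces to $y_4=y_5$, which is $c=0$.

Large mass fractions can be selected smoothly by the weight $\tau^{N+1}$ with $N\gg1$, which corresponds to $1-\tau\sim1/N$. Let $\Sigma_f(N)$ be the weighted rate of subprocess $f$ at fixed $M$ and $c$, divided by $d\sigma_{\rm excl}/dc$. Since $\hat\sigma_0\propto1/\tau$, it is given by the $N$th moments in Eq.~(\ref{eq:master}). With $\bar N=Ne^{\gamma_E}$,
\begin{equation}\label{eq:largeN}
\gamma^\nu_{ii}=\gamma_i-(2C_i-C_\nu)\ln\bar N+O(1/N),
\end{equation}
while flavor changes and helicity flips are suppressed by powers of $1/N$. Equation~(\ref{eq:sol}) then gives $(\widetilde G^\nu_g/T_g)^2=\exp(\lambda^\nu_{gg}\bar n)$ with $\bar n=12(S-A\ln\bar N)$, and
\begin{equation}\label{eq:F}
\Sigma_{gg}=\sum_{n\ge0}K_n\frac{\bar n^n}{n!}
=\frac{3+c^2}{32}\,e^{\bar n}+\frac{1+c^2}{4}\,e^{\bar n/2}+\frac{21-9c^2}{32}\,e^{-\bar n/3}.
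\end{equation}
This holds for $\ln N\ll\ln(M/\mu_0)$, where $\bar n>0$ and hence $\Sigma_{gg}>1$. At each order in $\alpha_s$ the corrections are of order $1/N$, up to logarithms.

Other sources only add events. A parton-level limit on $\sigma_{\rm excl}$ obtained by counting all selected events can therefore be divided by $\Sigma_{gg}$. The same factor enters a calibration of ${\cal L}$ for Higgs production from such a sample. No rescaled limit in picobarns is quoted here. That would require the detector acceptance and final-state smearing, and at Tevatron masses the logarithms are too small for Eq.~(\ref{eq:F}) to be numerically precise.

\section{Heavy Flavor Fractions}

Radiation can produce quark jets by flipping a gluon helicity or by converting a gluon into a quark. The first effect can be bounded without solving the evolution.

\paragraph{Quark pairs.}
For cascades of $g\to gg$ splittings of any length, and for a quark $Q$ of mass $m$,
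\begin{equation}\label{eq:bound}
\boxed{\ D_{Q\bar Q}\equiv\frac{d\sigma(gg\to Q\bar Q)}{d\sigma(gg\to gg)}
\le\frac{m^2}{3M_{jj}^2}+\frac{1-c^4}{24}\,\frac{\epsilon}{1+v\epsilon},
\qquad \epsilon=\frac{(1-R_{jj}^2)^4}{1+R_{jj}^8}\ }
\end{equation}
at every $M$, $R_{jj}$ and $c$. For $m=0$ a single emission gives equality, so the bound cannot be improved.

It is enough to prove the inequality for a fixed history, with splitting fractions $z_1,\dots,z_n$ on the two sides together and $\prod z_l=\tau$. Histories are added with non-negative weights common to both subprocesses. In each history the state of the pair is a color density matrix $\rho$ times a helicity density matrix. The proof has three steps.

(i) {\em Helicity.} Let $p_0$ and $p_2$ be the probabilities of $J_z=0$ and $|J_z|=2$. A flip on either side interchanges the two cases, so Eq.~(\ref{eq:P}) gives
\begin{equation}
p_0-p_2=\prod_l\frac{P^+_{gg}(z_l)-P^-_{gg}(z_l)}{P^+_{gg}(z_l)+P^-_{gg}(z_l)}
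=\prod_l B\big(\eta(z_l)\big),\qquad
B(\eta)=\frac{2\eta-1}{\eta^2},
\end{equation}
where $\eta(z)=z+1/z-1\ge1$. Expansion of both sides verifies the identities
\begin{align}
B(\eta_1)B(\eta_2)-B(\eta_1\eta_2)&=\frac{2(\eta_1-1)(\eta_2-1)}{\eta_1^2\eta_2^2}\ \ge0,\\
\eta(z_1z_2)-\eta(z_1)\eta(z_2)&=\frac{(1-z_1)(1-z_2)(z_1+z_2)}{z_1z_2}\ \ge0 .
\end{align}
The function $B$ is positive and decreasing for $\eta\ge1$. Hence $B(\eta(z_1))B(\eta(z_2))\ge B(\eta(z_1z_2))$: sharing a given momentum loss between two gluons never depolarizes more than giving it to one. By induction $p_0-p_2\ge B(\eta(\tau))$, which is equivalent to
\begin{equation}\label{eq:odds}
\frac{p_2}{p_0}\le\frac{P^-_{gg}(\tau)}{P^+_{gg}(\tau)}=\epsilon .
\end{equation}

(ii) {\em Color.} With $\beta^2=1-4m^2/M_{jj}^2$, the tree amplitude for $gg\to Q\bar Q$ factorizes as~\cite{ghl}
\begin{equation}
{\cal M}=\tfrac12\big(\{T^a,T^b\}+\beta c\,[T^a,T^b]\big)\,g^2{\cal M}_{\gamma\gamma},
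\end{equation}
where ${\cal M}_{\gamma\gamma}$ is the Abelian amplitude at unit coupling. The squared color factor is $2/3$ on the singlet, $5/24$ on $8_S$, $3\beta^2c^2/8$ on $8_A$ and zero otherwise. It equals $\frac23h_q$, where
\begin{equation}\label{eq:hq}
h_q=\Pi_1+\tfrac5{16}\Pi_{8_S}+\tfrac9{16}\beta^2c^2\,\Pi_{8_A}\ \le\ \tfrac94\,h_g .
\end{equation}
The inequality follows by comparing coefficients with Eq.~(\ref{eq:hg}). Thus $\Tr(\rho h_q)\le\frac94\Tr(\rho h_g)$ for every color state.

(iii) {\em Hard scattering.} After azimuthal integration the helicity state is a mixture of $0^+$, $0^-$ and $J_z=\pm2$. For these three cases the standard Born results, summed over quark spins, are
\begin{equation}
(1-\beta^2c^2)^2\,|{\cal M}_{\gamma\gamma}|^2=16\beta^2(1-\beta^2),\qquad 16(1-\beta^2),\qquad 8\zeta(2-\zeta),
\end{equation}
with $\zeta=\beta^2(1-c^2)$. In the unit of Eq.~(\ref{eq:hg}), and with phase space included, $|{\cal M}_{\gamma\gamma}|^2$ is multiplied by $\beta(1-c^2)^2h_q/432$. Using $\beta\le1$, $1-c^2\le1-\beta^2c^2$ and $\zeta(2-\zeta)\le1-c^4$, one finds
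\begin{equation}
D_{Q\bar Q}\le\frac{\Tr(\rho h_q)}{\Tr(\rho h_g)}\;
\frac{8p_0\,m^2/M_{jj}^2+p_2(1-c^4)}{54\,(p_0+vp_2)} .
\end{equation}
Histories with $\Tr(\rho h_g)=0$ contribute to neither rate. Equations~(\ref{eq:odds}) and~(\ref{eq:hq}) now give Eq.~(\ref{eq:bound}). After one emission $\rho=\Pi_{8_A}/8$ and $p_2/p_0=\epsilon$, so every step is an equality for $m=0$ and $c\neq0$. This completes the proof.

For comparison, unpolarized and color-averaged gluons give the massless ratio
\begin{equation}
D_0=\frac{\Tr\,h_q}{\Tr\,h_g}\,\frac{1-c^4}{54(1+v)}=\frac{(1-c^4)(7+9c^2)}{27\,(3+c^2)^3}.
\end{equation}
The expression $(3+c^2)^3-4(7+9c^2)$ is convex in $c^2$ and non-positive at both endpoints. Therefore $D_{Q\bar Q}/D_0\le\frac92\epsilon$ at every angle when $m=0$. Numerical limits are listed in Table~\ref{tab:lim}. Those on $D_{Q\bar Q}$ hold point by point, so they survive jet cuts and integration over any luminosity. For $m=4.8$~GeV the mass term adds $3.1\times10^{-3}$ at $M_{jj}=50$~GeV and $5\times10^{-4}$ at $125$~GeV.

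\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
\hline
minimum $R_{jj}$ & $p_2/p_0$ & $D_{Q\bar Q}$ & $D_{Q\bar Q}/D_0$\\ \hline
0.7 & $6.4\times10^{-2}$ & $2.7\times10^{-3}$ & $0.29$\\
0.8 & $1.44\times10^{-2}$ & $6.0\times10^{-4}$ & $0.065$\\
0.9 & $9.2\times10^{-4}$ & $3.8\times10^{-5}$ & $0.0041$\\ \hline
\end{tabular}
\caption{\label{tab:lim}Upper limits for one massless flavor, valid for any number of gluon emissions.}
\end{table}

The argument has two extensions. Both use the fact that successive flips with odds $o$ and $o'$ combine to $(o+o')/(1+oo')\le o+o'$. First, an initial $|J_z|=2$ admixture with odds $\epsilon_0$, as produced by non-forward protons~\cite{krs}, is covered by $\epsilon\to\epsilon+\epsilon_0$. Second, a history may pass through a quark and return to a gluon. Every kernel in Eq.~(\ref{eq:P}) obeys $P^-/P^+\le(1/z-1)^2$, and $\sum_l(1/z_l-1)\le1/\tau-1$. Such histories therefore satisfy Eq.~(\ref{eq:bound}) with $\epsilon\to(1/\tau-1)^2$. If they make up a fraction $\varphi$ of the $gg\to gg$ events, concavity of $\epsilon/(1+v\epsilon)$ shows that the whole sample obeys it with
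\begin{equation}
\epsilon\to(1-\varphi)\,\epsilon+\varphi\,(1/\tau-1)^2 .
\end{equation}
Neither conversion has a pole at $z=1$. In a window above $\tau$, the fraction $\varphi$ thus starts at order $\alpha_s^2(1-\tau)^2$, up to logarithms.

\paragraph{Single $b$ jets.}
A fusing gluon can split into $b\bar b$, and the faster quark can then scatter on the other gluon. No helicity rule forbids this. Up to a phase, the massless equal-helicity amplitude for $qg_a\to qg_{a'}$ is~\cite{mp}
\begin{equation}
{\cal M}=2g^2\sqrt{-su}\;\frac st\Big(\frac{T^{a'}T^a}{s}+\frac{T^aT^{a'}}{u}\Big).
\end{equation}
On the multiplets $(3,\bar6,15)$ the two color structures have eigenvalues $(\frac43,0,0)$ and $(-\frac16,-\frac12,\frac12)$. With $\omega=(1+c)/2$ and $\chi=(1+2c)(2+c)$, this gives
\begin{equation}
H_+=\frac\omega{18}\,h_{qg},\qquad H_-=\omega^2H_+,\qquad h_{qg}=1+\tfrac89\chi\,\Pi_3 ,
\end{equation}
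where $\Pi_3=\frac18+\frac38T^e\otimes(D^e-F^e)$. Equation~(\ref{eq:rho}) gives $\Omega_1=1/24$, $\Omega_{8_S}=\frac18T^e\otimes D^e$ and $\Omega_{8_A}=-\frac18T^e\otimes F^e$. Their traces with $\Pi_3$ are $\frac18$, $\frac5{16}$ and $\frac9{16}$, from which the weights in Table~\ref{tab:w} follow.

Let $A_b$ be the part of $A$ with $k>m_b$, where $n_f=5$. At large $N$ the leading term of Eq.~(\ref{eq:sol}) contains one conversion, with $\widetilde P_{qg}\simeq1/(2N)$. By Eq.~(\ref{eq:largeN}), the difference
\begin{equation}
\kappa=\gamma^\nu_{qq}-\gamma^\nu_{gg}=\tfrac{10}3\ln\bar N-\tfrac{11}6
\end{equation}
is the same for the singlet and both octets. Integration over the scale of the conversion gives $\widetilde G_b^\nu/\widetilde G_g^\nu=(e^{\kappa A_b}-1)/(2N\kappa)$. Adding $b$ and $\bar b$ on both sides,
\begin{equation}\label{eq:single}
\frac{\Sigma_{bg}}{\Sigma_{gg}}=\frac2N\,\frac{e^{\kappa A_b}-1}{\kappa}\times
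\frac{\big\langle\,\omega\,[(9+\chi)\,e^{\bar n}+7\chi\,e^{\bar n/2}]\,\big\rangle}{162\,\Sigma_{gg}} ,
\end{equation}
where the brackets average over $c\to-c$. The accuracy is that of Eq.~(\ref{eq:F}). At $90^\circ$ the last factor is $25/324\approx0.08$ for $\bar n=0$ and tends to $88/243\approx0.36$ for large $\bar n$. Color evolution thus enhances this channel.

The single-$b$ fraction is suppressed by only one power of $1/N\sim1-R_{jj}^2$, against four powers for massless pairs. At first order in $\alpha_s$ the two channels can be compared at any $\tau$. In a common normalization, Eq.~(\ref{eq:master}) gives
\begin{equation}
\frac{d\sigma_{bg}}{d\tau}\ge2A_b\tau^2\,\frac{\langle\omega(1+8\omega)^2\rangle}{162}\ge\frac{25}{162}A_b\tau^2,
\qquad
\frac{d\sigma_{b\bar b}}{d\tau}=\frac{A(1-\tau)^3}{16\,\tau}\,c^2(1-c^4),
\end{equation}
where convexity in $\omega$ has been used and $m$ is neglected in the hard scattering. Since $c^2(1-c^4)\le2/(3\sqrt3)$, the first rate exceeds the second by a factor of at least $36\,A_b/A$ for $R_{jj}>0.8$.

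A test of the selection rule should therefore tag both jets. Two further sources of tags lie outside assumption~(c) and must be added in a comparison with data. One is $g\to b\bar b$ inside a gluon jet. The other is the set of loop corrections to $gg\to b\bar b$, which can be large for the mass term~\cite{krs,shuvaev}. Hard emission at wide angle, which carries no logarithm, is also outside the bound.

\section{Conclusions}

Initial-state radiation in exclusive dijet production has been summed analytically within the Durham model at logarithmic accuracy. The color factor for any number of gluon emissions is a sum of three angle-dependent terms. It fixes the factor between the rate at large $R_{jj}$ and the radiationless cross section that serves as a Higgs benchmark.

The expected drop of the heavy flavor fraction has been made quantitative. At a given mass fraction, no gluon cascade violates the $J_z=0$ rule more than a single emission does, which leads to parameter-free limits on quark pairs. Dijets with one $b$ jet are suppressed only linearly. Measuring the single-tag and double-tag fractions separately, with both protons detected at the LHC, would test these results.

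\end{document}
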